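\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\frakq}{\mathfrak{q}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
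\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Endomorphism fields over a fixed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field $K$ and every $g \geq 3$, we compute the least common multiple of the degrees of the endomorphism fields of the $g$-dimensional abelian varieties over $K$. This refines a theorem of Guralnick and Kedlaya, in which $K$ is allowed to vary. The exponent of an odd prime $p$ depends on the base $p$ digits of $\lfloor 2g/(p-1) \rfloor$ and on class groups of subfields of $\QQ(\mu_p)$. Over $\QQ$, the Guralnick--Kedlaya bound turns out to be optimal precisely when $g \leq 10$. The proof combines a study of equality in Minkowski's method with a descent criterion for CM abelian varieties.
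\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$. The absolute Galois group $G_K$ acts on $\End(A_{\overline K})$, and the field $L$ cut out by this action is the \emph{endomorphism field} of $A$. Write $D(K,g)$ for the least common multiple of the degrees $[L:K]$ as $A$ runs over the abelian varieties of dimension $g$ over $K$. In this paper we compute $D(K,g)$ with the field $K$ held fixed.

We first recall what is known when $K$ varies. For $g \geq 1$ and $p$ prime, put
\[
r(g,p) := \sum_{i \geq 0} \left\lfloor \frac{2g}{(p-1)p^i} \right\rfloor, \qquad
r'(g,p) := \begin{cases} r(g,p)-g-1 & \text{if $p=2$,} \\
\max\{0, r(g,p)-1\} & \text{if $p$ is a Fermat prime,} \\
r(g,p) & \text{otherwise.} \end{cases}
\]
Silverberg \cite{silverberg} showed that $D(K,g)$ divides $2\prod_p p^{r(g,p)}$, and this was sharpened in \cite{gk}.

\begin{theorem}[Guralnick--Kedlaya] \label{T:GK}
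The least common multiple of the integers $D(K,g)$, over all number fields $K$, is $D(g) := \prod_p p^{r'(g,p)}$.
\end{theorem}

For odd $p$, the examples in \cite{gk} which attain the exponent $r'(g,p)$ are defined over fields that depend on class groups, and sharpness over a fixed number field is left open there. By contrast, R\'emond \cite{remond} found the largest value of $[L:K]$ in each dimension and showed that it occurs over $\QQ$. We will see that for divisibility, the class groups give a real obstruction.

The obstruction is measured as follows. Let $p$ be odd. A CM type $\Phi$ of $\QQ(\mu_p)$ has a reflex field $M_\Phi \subseteq \QQ(\mu_p)$ and determines an unramified abelian extension $\Omega_\Phi$ of $M_\Phi$ (Definition~\ref{D:omega}). It is \emph{imprimitive} if $M_\Phi \neq \QQ(\mu_p)$. Call a number field $K'$ \emph{$\Phi$-admissible} if
\[
K'\Omega_\Phi/K' \text{ is cyclic} \qquad \text{and} \qquad [K'\Omega_\Phi : K'M_\Phi] \text{ divides } [\QQ(\mu_p):M_\Phi].
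\]
An \emph{admissible pair} over $K$ is a pair $(\Phi,K')$ in which $\Phi$ is imprimitive, $K'$ is $\Phi$-admissible, and $K \subseteq K' \subseteq K\Omega_\Phi$. There are finitely many such pairs. Let $\Sigma(K,p) \subseteq \ZZ_{\geq 0}$ be the additive monoid generated by their degrees $[K':K]$. Let $K^*$ be the compositum of $K$ with the fields $\Omega_\Phi$ coming from pairs of degree exactly $p$, and put $\kappa(K,p) := v_p([K^*:K])$.

\begin{theorem} \label{T:main}
Let $K$ be a number field and let $g \geq 1$.
\begin{enumerate}
\item[(a)] Let $p$ be an odd prime, and let $\lfloor 2g/(p-1) \rfloor = \sum_{i \geq 0} a_i p^i$ be the expansion in base $p$. Then $v_p(D(K,g)) = r(g,p)$ if there are integers $c_i \geq 0$ such that
\begin{equation} \label{eq:digits}
c_0 = 0, \qquad \sum_i c_i \leq \kappa(K,p), \qquad a_i - c_i \in \Sigma(K,p) \text{ for all $i$}.
\end{equation}
Otherwise $v_p(D(K,g)) = r(g,p)-1$.
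\item[(b)] If $\sqrt{-1} \notin K$, then $v_2(D(K,g)) = r'(g,2)$. If $\sqrt{-1} \in K$ and $g \geq 3$, then $v_2(D(K,g)) = r'(g,2)-1$.
\end{enumerate}
\end{theorem}

For a regular prime we have $\kappa(K,p)=0$, so \eqref{eq:digits} just asks that every digit lie in $\Sigma(K,p)$. A Fermat prime has no imprimitive types, which accounts for its role in Theorem~\ref{T:GK}. At the other extreme, for $p \equiv 1 \pmod 3$ the exponent $r(g,p)$ is attained over every number field (Example~\ref{E:fermat}). Other primes behave in new ways. Over $\QQ$, the exponent $r(g,23)$ is attained if and only if every base $23$ digit of $\lfloor g/11 \rfloor$ is a multiple of $3$, and the exponent $r(g,89)$ is never attained once it is positive. This leads to the following statement.

\begin{cor} \label{C:Q}
We have $D(\QQ,g) = D(g)$ if and only if $g \leq 10$. For every $g \geq 44$, $D(\QQ,g)$ divides $D(g)/89$. The same holds with $\QQ$ replaced by any number field which does not contain $\sqrt{-1}$ and is unramified at $23$, $47$ and $89$.
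\end{cor}

For example, $D(\QQ,11) = D(11)/23 = 2^{29} \times 3^{14} \times 5^5 \times 7^3 \times 11^2 \times 13 \times 19$.

The closest earlier work concerns the case $p = 2g+1$. Goodman \cite[Theorem~2.5]{goodman1} proved that if this prime divides $[L:K]$, then $A$ is geometrically isogenous to a power of an abelian variety with CM by a proper subfield of $\QQ(\mu_p)$. Fit\'e and Guitart \cite[Corollary~2.16]{fg} proved that if an abelian variety over $\QQ$ is geometrically isogenous to the $g$-th power of a CM elliptic curve, then $g$ kills the class group of the CM field. These two results are used together in \cite{goodman2}, and they already imply that $23 \nmid D(\QQ,11)$.

For general $g$, we show that a Sylow subgroup of $\Gal(L/K)$ of order $p^{r(g,p)}$ singles out $\lfloor 2g/(p-1)\rfloor$ abelian subvarieties of $A_{\overline K}$ with CM by $\QQ(\mu_p)$. The normalizer of the Sylow subgroup permutes them, and by the Frattini argument it surjects onto each group $\Gal(K\Omega_\Phi/K)$. The digits of \eqref{eq:digits} come from counting its orbits. The arithmetic input is that admissibility is exactly the condition for such a subvariety to descend (Theorem~\ref{T:descent}). Our lower bounds come from twisting by wreath products, an idea taken from \cite{gk} and also used in \cite{philip}.

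We end with two questions which we do not settle. First, Theorem~\ref{T:main} omits the prime $2$ when $g \leq 2$ and $\sqrt{-1} \in K$. Remark~\ref{R:small} reduces this to deciding whether $D(K,2)$ is $24$ or $48$ for fields $K \supseteq \QQ(\mu_8)$. Second, we do not know whether every number field satisfies $D(K,g) \neq D(g)$ for all large $g$. By Theorem~\ref{T:main}, it would be enough to find infinitely many primes which behave like $89$.

\section{Admissible fields}

We begin with the class fields $\Omega_\Phi$, and then deduce Corollary~\ref{C:Q} from Theorem~\ref{T:main}. Number fields are taken inside $\Qbar \subset \CC$. From now on $p$ is an odd prime, $F := \QQ(\mu_p)$, and $\frakp$ is the prime of $F$ above $p$. We identify $U := \Gal(F/\QQ)$ with $\FF_p^\times = (\frako_F/\frakp)^\times$, and write $\omega\colon G_\QQ \to U$ for the natural map.

\begin{defn} \label{D:omega}
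A \emph{CM type} is a subset $\Phi \subset U$ with $U = \Phi \sqcup -\Phi$. Its stabilizer $H = H_\Phi$ in $U$ does not contain $-1$, and so has odd order. The reflex field is the CM field $M = M_\Phi := F^H$. For $\fraka$ a fractional ideal (or an element) of $M$, put $N_\Phi(\fraka) := \prod_{u \in \Phi/H} u^{-1}(\fraka)$. Let $I_\Phi$ be the group of fractional ideals $\fraka$ of $M$ such that
\begin{equation} \label{eq:weil}
N_\Phi(\fraka) = (\pi) \quad \text{and} \quad \pi\overline{\pi} = \mathrm{N}\fraka \qquad \text{for some } \pi \in M^\times.
\end{equation}
This group contains the principal ideals and is stable under $\Gal(M/\QQ)$. Its class field $\Omega = \Omega_\Phi$ is therefore unramified over $M$ and Galois over $\QQ$. None of $H, M, \Omega$ changes when $\Phi$ is translated by an element of $U$.
\end{defn}

\begin{remark} \label{R:generator}
We get the same group $I_\Phi$ if in \eqref{eq:weil} we allow $\pi \in F^\times$ to be a generator of $N_\Phi(\fraka)\frako_F$. Indeed, by Kronecker's theorem, $h \mapsto h(\pi)/\pi$ is then a cocycle on $H$ with values in $\mu_{2p}$. It is a coboundary because $\#H$ is prime to $2p$, so some multiple of $\pi$ by a root of unity lies in $M$.
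\end{remark}

\begin{remark} \label{R:admissible}
Whether $K'$ is $\Phi$-admissible depends only on the image of $G_{K'}$ in $\Gal(\Omega/\QQ)$, and the property passes to finite extensions of $K'$. When it holds, $[K'\Omega:K']$ divides $p-1$.

Every $\Omega_\Phi$ lies in the Hilbert class field $\widetilde F$ of $F$. The Sylow $p$-subgroup of $\Gal(\widetilde F/\QQ)$ is normal and abelian, and hence the same is true in every subquotient of this group.
\end{remark}

\begin{lemma} \label{L:three primes}
For $(p,\ell) = (23,3)$, $(47,5)$ or $(89,113)$, the prime $\ell$ divides $[\Omega_\Phi:M_\Phi]$ for every imprimitive type $\Phi$.
\end{lemma}
\begin{proof}
For $p = 23$ or $47$ we must have $M = \QQ(\sqrt{-p})$. Then $\Omega$ is the Hilbert class field of $M$, which has degree $3$ or $5$ respectively.

For $p = 89$ we must have $H = \langle 2 \rangle$, of order $11$. The field $M$ is cyclic of degree $8$, with Galois group generated by the class of $3$. The cosets $3^jH$ for $j=0,1,2,3$ are
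\begin{gather*}
\{1,2,4,8,16,32,64,39,78,67,45\}, \qquad \{3,6,12,24,48,7,14,28,56,23,46\}, \\
\{9,18,36,72,55,21,42,84,79,69,49\}, \qquad \{27,54,19,38,76,63,37,74,59,29,58\}.
\end{gather*}
Their sums are $89$ times $4,3,6,6$, so the sums for the cosets $3^{j+4}H = -3^jH$ are $89$ times $7,8,5,5$. The Bernoulli numbers $B_{1,\chi}$ of the four odd characters of $M$ are thus the conjugates of $-3-5\zeta_8+\zeta_8^2+\zeta_8^3$. This number has norm $-2-30\zeta_8^2$ to $\QQ(\sqrt{-1})$, and norm $904 = 8 \times 113$ to $\QQ$. By the class number formula \cite[Theorem~4.17]{washington}, the relative class number of $M$ has odd part $113$.

The class group of $M$ therefore has a Galois-stable subgroup of order $113$ on which complex conjugation acts by $-1$. A generator of $\Gal(M/\QQ)$ acts on it by some $z \in \FF_{113}$ with $z^4=-1$, and $N_\Phi$ acts by $\pm 1 \pm z \pm z^2 \pm z^3$ for some choice of signs. This is the reduction, modulo a prime above $113$, of $\alpha = \pm 1 \pm \zeta_8 \pm \zeta_8^2 \pm \zeta_8^3 \neq 0$. The mean of $|\alpha|^2$ over the four complex embeddings is $4$, so $\alpha$ has norm at most $16$ and is prime to $113$. Hence $N_\Phi$ is injective on our subgroup, which therefore injects into $\Gal(\Omega/M)$.
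\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Q}, given Theorem~\ref{T:main}]
Let $K$ be as in the statement. Suppose that $g \leq 10$. The exponents of $2$ and of the Fermat primes in $D(K,g)$ agree with those in $D(g)$. The only other primes with $r(g,p)>0$ are among $7, 11, 13, 19$. For these $F$ has class number one, so $\Omega_\Phi = M_\Phi$ and $K$ itself is admissible. Thus $\Sigma(K,p) = \ZZ_{\geq 0}$ and $D(K,g) = D(g)$.

Now let $(p,\ell)$ be as in Lemma~\ref{L:three primes}. Since $\Omega_\Phi$ is unramified at finite primes other than $p$, we have $K \cap \Omega_\Phi = \QQ$. As $\ell \nmid p-1$, Remark~\ref{R:admissible} shows that every admissible pair over $K$ has degree divisible by $\ell$. Hence $\Sigma(K,p) \subseteq \ell\ZZ$ and $\kappa(K,p) = 0$. Condition \eqref{eq:digits} therefore fails for $p=23$ when $11 \leq g \leq 32$, and for $p=47$ when $23 \leq g \leq 114$. It fails for $p=89$ whenever $g \geq 44$, because no nonzero digit in base $89$ is a multiple of $113$.
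\end{proof}

For $p=23$ the cubic subfields of $\Omega$ are admissible, so $\Sigma(\QQ,23) = 3\ZZ_{\geq 0}$. This gives the digit criterion quoted in the introduction.

\section{Minkowski's method}

We need Minkowski's method for projective groups (see \cite{serre} for the general theory), together with a description of one case of equality. Put
\[
R(n) := n + v_p(n!).
\]
The function $R$ is strictly increasing and superadditive, and
\[
r(g,p) = R\left(\left\lfloor \frac{2g}{p-1} \right\rfloor\right), \qquad r'(g,2) = 2g-1+v_2(g!).
\]

\begin{lemma} \label{L:minkowski}
Let $Z$ be a number field of degree $z$, let $\calB$ be a central simple $Z$-algebra of dimension $N^2$, and let $P$ be a finite subgroup of $\calB^\times/Z^\times$.
\begin{enumerate}
\item[(a)] Put $t := [Z(\mu_p):Z]$ and $\nu := \lfloor N/t \rfloor$. Then $v_p(\#P) \leq (v_p(z)+1)\nu + v_p(\nu!)$, and the inequality is strict if $t=1$.
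\item[(b)] We have $v_2(\#P) - v_2(N!) \leq (v_2(z)+2)(N-1)$. The right side may be replaced by $2(N-1)$ if $Z = \QQ(\sqrt{-1})$, and by $N-1+\lfloor N/2 \rfloor$ if $Z$ is any other imaginary quadratic field.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $P$ normalizes an $\frako_Z$-order of $\calB$. For almost all primes $\frakq$ of $Z$, it therefore lies in $\PGL(N,\frako_\frakq)$, where $\frako_\frakq$ is the completed local ring, and injects into $\PGL(N,\FF_q)$, where $q = \mathrm{N}\frakq$. Up to a power of $q$, the last group has order $\prod_{k=2}^N (q^k-1)$. By the Chebotarev density theorem, for any prime $\ell$ we may choose $q$ to be $\ell$-adically close to any value of the $\ell$-adic cyclotomic character of $G_Z$.

For $\ell = p$, these values form a group $\mu_t \times (1+p^m\ZZ_p)$ with $m \geq 1$. Its index in $\ZZ_p^\times$ divides $z$, so $m \leq v_p(z)+1$. Take $q$ close to a topological generator. Then $v_p(q^k-1)$ equals $m+v_p(k/t)$ if $t \mid k$, and $0$ otherwise. Summing over $1 \leq k \leq N$ gives $m\nu + v_p(\nu!)$, and the term $k=1$ is positive when $t=1$. This proves (a).

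For $\ell=2$, the values form a subgroup of $\ZZ_2^\times$ of index dividing $2^s$, where $s = v_2(z)$. Taking $q$ close to $5^{2^s}$ gives $v_2(q^k-1) = s+2+v_2(k)$. If $Z = \QQ(\sqrt{-1})$, we may take $q \equiv 5 \pmod 8$, so that $v_2(q^k-1) = 2+v_2(k)$. For any other imaginary quadratic field we may take $q \equiv 3 \pmod 8$, so that $v_2(q^k-1)$ is $1$ for odd $k$ and $2+v_2(k)$ for even $k$. This proves (b).
\end{proof}

As noted in \cite[\S 3]{gk}, Sylow's theorem determines a $p$-group which attains a Minkowski bound. We need to know in addition that certain of its elements lift rationally.

\begin{lemma} \label{L:base}
Let $M$ be a field with $\QQ \subsetneq M \subsetneq F$. Put $t := [F:M]$ and $\nu := \lfloor N/t \rfloor$, and let $P \subset \PGL(N,M)$ be a subgroup of order $p^{R(\nu)}$. Let $X$ be the set of subgroups $\langle x \rangle \subset \GL(N,M)$ of order $p$ which map into $P$ and satisfy $\rank(x-1) = t$. Then $\#X = \nu$, and $P$ acts on $X$ by conjugation through a Sylow $p$-subgroup of $\Sym(X)$.
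\end{lemma}
\begin{proof}
Choose $\frakq$ as in the proof of Lemma~\ref{L:minkowski}(a). Since $q \not\equiv 1 \pmod p$, the group $\frako_\frakq^\times$ is uniquely $p$-divisible. Hence $P$ lifts isomorphically to a subgroup $P' \subset \GL(N,\frako_\frakq)$. Let $W$ be a Sylow $p$-subgroup of $S_\nu$. The natural action of $S := \mu_p^\nu \rtimes W$ on the $\frako_M$-module $\frako_F^\nu \oplus \frako_M^{N-t\nu}$ embeds $S$ into $\GL(N,\frako_\frakq)$ as well. Both $P'$ and $S$ are Sylow $p$-subgroups of this profinite group, so they are conjugate.

An element $y \in S$ outside $\mu_p^\nu$ has $\rank(y-1) \geq (p-1)t$. The elements of $S$ with $\rank(y-1) = t$ are therefore the nontrivial elements of the $\nu$ factors $\mu_p$. Thus $P'$ has exactly $\nu$ subgroups $\langle y \rangle$ of order $p$ with $\rank(y-1)=t$, and it permutes them through a copy of $W$.

It remains to identify these subgroups with the members of $X$. A generator of a member of $X$ differs from an element of $P'$ by a scalar whose $p$-th power is $1$, so it lies in $P'$. Conversely, write $y$ as $\lambda x$ with $x \in \GL(N,M)$ and $\lambda \in M_\frakq^\times$. For some primitive $p$-th root of unity $\zeta$ we have
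\[
\lambda \Tr(x) = \Tr(y) = \Tr_{F/M}(\zeta) + N - t \in M.
\]
The right side is nonzero, because the Gaussian period $\Tr_{F/M}(\zeta)$ generates $M \neq \QQ$. Hence $\lambda \in M$ and $\langle y \rangle \in X$.
\end{proof}

\section{Extremal abelian varieties}

We now apply these bounds to endomorphism algebras, keeping track of the cases of equality.

\begin{defn} \label{D:endo}
For $A$ an abelian variety over a number field $K$, put $\calE(A) := \End(A_{\Qbar}) \otimes \QQ$. Let $G(A) \cong \Gal(L/K)$ be the image of $G_K$ in $\Aut(\calE(A))$.

Suppose that $A_{\Qbar}$ is isotypic of dimension $g$. Then $\calE(A)$ is a simple algebra, of dimension $N^2$ over its center $Z$; put $z := [Z:\QQ]$. We use the following standard facts (see \cite[\S 5]{shimura-book} for the first two).
\begin{itemize}
\item The integer $zN$ divides $2g$.
\item If $zN = 2g$, then $Z$ is a CM field, $\calE(A) \cong \Mat_N(Z)$, and $A_{\Qbar}$ is isogenous to the $N$-th power of a simple abelian variety with CM by $Z$. In particular, $N \leq g$ in all cases.
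\item By the Skolem--Noether theorem, $G(A)$ has a subgroup of index dividing $z$ which lies in $\calE(A)^\times/Z^\times$.
\end{itemize}
\end{defn}

\begin{lemma} \label{L:isotypic}
Suppose that $A_{\Qbar}$ is isotypic of dimension $g$, and put $n := \lfloor 2g/(p-1) \rfloor$. Then $v_p(\#G(A)) \leq R(n)$. If equality holds and $n \geq 1$, then $zN = 2g$ and $Z$ is isomorphic to a proper subfield of $F$.
\end{lemma}
\begin{proof}
Put $s := v_p(z)$ and $v := v_p(\#G(A))$. With $t$ and $\nu$ as in Lemma~\ref{L:minkowski}(a), we have
\[
v \leq s + (s+1)\nu + v_p(\nu!).
\]
The integer $b := [Z(\mu_p):F] = zt/(p-1)$ is divisible by $p^s$. Writing $2g = czN$, we get $n = \lfloor bcN/t \rfloor \geq bc\nu$.

If $s \geq 1$ and $\nu = 0$, then $p^s \mid g$, so $n \geq 2p^{s-1} > s \geq v$. If $s \geq 1$ and $\nu \geq 1$, then $n \geq p^s\nu \geq (2s+1)\nu$ and $v_p(n!) > v_p(\nu!)$, so again $v < R(n)$. If $s=0$, then $v \leq R(\nu) \leq R(n)$, and the first inequality is strict when $t=1$. Equality with $n \geq 1$ therefore forces $t>1$ and $\nu=n$, whence $b=c=1$.
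\end{proof}

For $p = 2g+1$, the next lemma is essentially \cite[Theorem~2.5]{goodman1}.

\begin{lemma} \label{L:extremal}
Let $A$ be any abelian variety of dimension $g$ over $K$, and put $n := \lfloor 2g/(p-1) \rfloor$. Then $v_p(\#G(A)) \leq R(n)$.

Suppose that equality holds, and let $P$ be a Sylow $p$-subgroup of $G(A)$. Let $X$ be the set of subgroups $C = \langle x \rangle \subset \calE(A)^\times$ of order $p$ such that conjugation by $x$ belongs to $P$ and the image $A_C \subseteq A_{\Qbar}$ of $x-1$ has dimension $(p-1)/2$. Then $\#X = n$, the group $P$ acts on $X$ through a Sylow $p$-subgroup of $\Sym(X)$, and no $A_C$ is simple.
\end{lemma}
\begin{proof}
We may enlarge $K$ so that $G(A) = P$. Let $A_j$ be the isotypic components of $A_{\Qbar}$, and put $n_j := \lfloor 2\dim A_j/(p-1) \rfloor$. Let $P_j$ be the image in $\Aut(\calE(A_j))$ of the stabilizer of $A_j$, and put $e_j := v_p(\#P_j)$. By Lemma~\ref{L:isotypic}, $e_j \leq R(n_j)$.

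Consider the $P$-orbit $O$ of some $A_j$, say of size $p^k$. Put $n_O := \lfloor 2p^k \dim A_j/(p-1) \rfloor$. The group $P$ acts on the corresponding factor of $\calE(A)$ through a group of order $p^{e_O}$, where
\[
e_O \leq p^k e_j + v_p(p^k!) = p^k e_j + \frac{p^k-1}{p-1}.
\]
We claim that $e_O < R(n_O)$ if $k \geq 1$. If $n_j=0$, this holds because $n_O \geq 2(p^k-1)/(p-1)$. Suppose that $n_j \geq 1$. If we had $e_j = R(n_j)$, then the simple factor of $A_j$ would have CM by a subfield of $F$. Its isogeny class is determined by its CM type, so it would be fixed by $G_F$. Then $G_K$ would act on $O$ through a group of order prime to $p$, contrary to $k \geq 1$. Hence $e_j \leq R(n_j)-1$, and $e_O < p^kR(n_j) \leq R(n_O)$ as claimed.

Summing over orbits gives
\[
v_p(\#P) \leq \sum_O e_O \leq \sum_O R(n_O) \leq R\Big(\sum_O n_O\Big) \leq R(n).
\]
If equality holds, then all orbits are singletons and
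\[
P = \prod_j P_j, \qquad e_j = R(n_j), \qquad \sum_j n_j = n, \qquad \sum_j v_p(n_j!) = v_p(n!).
\]
For each $j$ with $n_j \geq 1$, Lemma~\ref{L:isotypic} gives $\calE(A_j) \cong \Mat_N(M)$ and $H_1(A_j(\CC),\QQ) \cong M^N$, for some $N$ and some CM field $M \subsetneq F$. Here $\lfloor N/[F:M] \rfloor = n_j$, and $P_j$ acts trivially on $M$. So Lemma~\ref{L:base} applies to $P_j$ and yields a set $X_j$ of size $n_j$.

If $x \in \calE(A)^\times$ has order $p$, then $x-1$ has rank divisible by $p-1$ on each $H_1(A_j(\CC),\QQ)$. A member of $X$ is therefore nontrivial on exactly one $A_j$, and for this index $n_j \geq 1$. It follows that $X$ is the disjoint union of the $X_j$, which gives the first two assertions about $X$. Finally, for $C \in X_j$, the simple factors of $A_C$ have dimension $[M:\QQ]/2 < (p-1)/2$.
\end{proof}

The prime $2$ is easier.

\begin{lemma} \label{L:two}
For $A$ of dimension $g$ over $K$, we have $v_2(\#G(A)) \leq r'(g,2)$. The inequality is strict if $g \geq 3$ and $\sqrt{-1} \in K$.
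\end{lemma}
\begin{proof}
Suppose first that $A_{\Qbar}$ is isotypic, and put $s := v_2(z)$. By Lemma~\ref{L:minkowski}(b),
\[
v_2(\#G(A)) \leq (s+2)N - 2 + v_2(N!).
\]
This is less than $r'(g,2)$ if $2g/N \geq s+2$. Since $2g/N$ is at least $2$ and is a multiple of $z$, the only remaining case is $z=2$ and $N=g$, in which $Z$ is imaginary quadratic.

If $Z \not\cong \QQ(\sqrt{-1})$, we get the bound $g + \lfloor g/2 \rfloor + v_2(g!)$. This is at most $r'(g,2)$, and is smaller for $g \geq 3$. If $Z \cong \QQ(\sqrt{-1})$, we get the bound $r'(g,2)$, or $r'(g,2)-1$ if $G_K$ acts trivially on $Z$. Now $Z$ acts on the Lie algebra of $A_{\Qbar}$ by scalars, through a $G_K$-equivariant embedding $Z \to \Qbar$. So $G_K$ does act trivially on $Z$ when $\sqrt{-1} \in K$.

Suppose next that $A_{\Qbar}$ has $k \geq 2$ isotypic components, and that the Galois orbit $O$ consists of $k_O$ components of dimension $g_O$. By the isotypic case,
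\[
v_2(\#G(A)) \leq \sum_O \big(k_O\, r'(g_O,2) + v_2(k_O!)\big) = 2g-k+v_2\Big(\prod_O (g_O!)^{k_O} k_O!\Big).
\]
The product is the order of a subgroup of $S_g$, so the right side is less than $r'(g,2)$.
\end{proof}

\section{Descent of CM abelian varieties}

We next explain the geometric meaning of admissibility. We use two results on abelian varieties $B$ of dimension $(p-1)/2$ over a number field $k \supseteq M$, equipped with an embedding $\iota\colon F \to \End(B) \otimes \QQ$ of type $\Phi$.
\begin{itemize}
\item (Shimura--Taniyama \cite[\S 13]{shimura-book}.) For almost all primes $\frakP$ of $k$, the Frobenius endomorphism at $\frakP$ is the reduction of $\iota(\pi_\frakP)$, where $\pi_\frakP \in F$ generates $N_\Phi(N_{k/M}\frakP)\frako_F$ and $\pi_\frakP\overline{\pi}_\frakP = \mathrm{N}\frakP$.
\item (Casselman \cite[Theorem~6]{shimura-zeta}, \cite[\S 2.5]{cco}.) Let $\psi$ be an $F^\times$-valued algebraic Hecke character of $k$ with algebraic part $N_\Phi \circ N_{k/M}$. Then there is a pair $(B,\iota)$ over $k$ with $\pi_\frakP = \psi(\frakP)$ for almost all $\frakP$, and it is unique up to $F$-linear isogeny over $k$.
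\end{itemize}
Models of CM abelian varieties over small fields were studied by Shimura \cite{shimura-models}. Our normalization of $\psi$ below follows the one used by Gross \cite{gross} for $\QQ(\sqrt{-p})$.

\begin{theorem} \label{T:descent}
Let $\Phi$ be an imprimitive type. A number field $K$ is $\Phi$-admissible if and only if there exist an abelian variety $B$ of dimension $(p-1)/2$ over $K$ and an embedding $\iota\colon F \to \calE(B)$ of type $\Phi$ whose image is stable under $G_K$.
\end{theorem}
\begin{proof}
Suppose that $(B,\iota)$ exists, and let $\theta\colon G_K \to U$ give the action on $\iota(F)$. Taking traces on the Lie algebra shows that $\theta(\sigma)\Phi = \omega(\sigma)\Phi$ for all $\sigma \in G_K$, that is,
\begin{equation} \label{eq:theta}
\theta \equiv \omega \pmod H.
\end{equation}
The field $k$ cut out by $\theta$ is thus cyclic over $K$ and contains $KM$, and $[k:KM]$ divides $\#H$. By the Shimura--Taniyama formula and Remark~\ref{R:generator}, we have $N_{k/M}\frakP \in I_\Phi$ for almost all primes $\frakP$ of $k$. Hence $\Omega \subseteq k$, and $K$ is admissible.

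Suppose conversely that $K$ is admissible. We proceed in four steps.

\smallskip
\emph{Step 1: there is a character $\theta\colon G_K \to U$ satisfying \eqref{eq:theta} which cuts out a field $k \supseteq \Omega$.}
Put $d := [K\Omega:KM]$, and let $H_1 \subseteq H$ be the subgroup of index $d$. The preimage of $\Gal(KM/K) \subseteq U/H$ in $U/H_1$ is cyclic of the same order as $\Gal(K\Omega/K)$. So there is a character $\eta\colon G_K \to U/H_1$ which cuts out $K\Omega$ and agrees with $\omega$ modulo $H$. It suffices to lift $\eta$ to $U$, which we do one primary component at a time.

For $\ell \nmid d$, the $\ell$-component of $\omega$ is a lift. Suppose that $\ell \mid d$, so that $\ell$ is odd. Since $K\Omega/KM$ is unramified, each inertia subgroup of the cyclic group $\Gal(K\Omega/K)$ meets the subgroup of order $d$ trivially, and so has order prime to $\ell$. The $\ell$-component of $\eta$ is therefore everywhere unramified, and so it lifts locally at every place. It then lifts globally, because $H^2(K,\ZZ/\ell^j\ZZ) \to \prod_v H^2(K_v,\ZZ/\ell^j\ZZ)$ is injective for odd $\ell$ (see \cite[Chapter~X]{artin-tate}).

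\smallskip
\emph{Step 2: an abelian variety over $k$.}
Let $\frakA$ be a fractional ideal of $k$ prime to $p$. Since $k \supseteq \Omega$, the ideal $\fraka = N_{k/M}\frakA$ lies in $I_\Phi$. The element $\pi$ of \eqref{eq:weil} is unique up to sign, as $\pm 1$ are the only roots of unity in $M$. Modulo $\frakp$ we have $\pi^2 \equiv \pi\overline\pi = \mathrm{N}\fraka$. This residue lies in $H$, being the Artin symbol of $\fraka$ in $F/M$. Since $\#H$ is odd, exactly one of $\pm\pi$ has residue in $H$; call it $\psi(\frakA)$.

The map $\psi$ is multiplicative, and $\psi((\alpha)) = N_\Phi(N_{k/M}\alpha)$ for $\alpha \equiv 1 \pmod p$. Thus $\psi$ is an algebraic Hecke character. By uniqueness,
\begin{equation} \label{eq:equivariant}
\psi(\sigma\frakA) = \omega(\sigma)\big(\psi(\frakA)\big) = \theta(\sigma)\big(\psi(\frakA)\big) \qquad (\sigma \in G_K).
\end{equation}
Let $(B,\iota)$ be the pair over $k$ given by Casselman's theorem. Its rational Tate module $V_\ell$ is free of rank one over $F_\ell := F \otimes \QQ_\ell$, and $G_k$ acts on it by a character $\rho_\ell$ with values in $(\frako_F \otimes \ZZ_\ell)^\times$. By the Chebotarev density theorem, every value of $\rho_p$ has residue in $H$ modulo $\frakp$.

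\smallskip
\emph{Step 3: the obstruction to descent.}
Choose $\sigma \in G_K$ mapping to a generator of $\Gal(k/K)$. Put $s := \theta(\sigma)$, let $c = [k:K]$ be the order of $s$, and let $F_0 \subseteq F$ be the fixed field of $s$. By \eqref{eq:theta} and \eqref{eq:equivariant}, the pair $({}^\sigma B, {}^\sigma\iota \circ s^{-1})$ again has type $\Phi$ and character $\psi$. So there is a quasi-isogeny $u\colon {}^\sigma B \to B$ over $k$ with
\[
u \circ {}^\sigma\iota(x) = \iota(s(x)) \circ u \qquad (x \in F).
\]
Put $u_j := u \circ {}^\sigma u \circ \cdots \circ {}^{\sigma^{j-1}}u$. Then $u_c$ commutes with $\iota(F)$, so it equals $\iota(a)$ for some $a \in F^\times$. From $u \circ {}^\sigma u_c = u_c \circ u$ we see that $a \in F_0$. Replacing $u$ by $\iota(x) \circ u$ multiplies $a$ by $N_{F/F_0}(x)$.

Suppose that $a$ is a norm from $F$. We may then arrange that $a=1$, and descend $B$ up to isogeny as in \cite[\S 8]{ribet}. Explicitly, the image of
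\[
(u_j^{-1})_{0 \leq j < c}\colon B \longrightarrow \prod_{j=0}^{c-1} {}^{\sigma^j}B = (\Res^k_K B)_k
\]
is Galois stable, and so is defined over $K$. For this model, $\sigma$ acts on $\calE(B)$ by $\alpha \mapsto u \circ {}^\sigma\alpha \circ u^{-1}$, which preserves $\iota(F)$. The theorem follows.

\smallskip
\emph{Step 4: the element $a$ is a norm.}
The extension $F/F_0$ is cyclic, and $F_0$ has only one place above $p$. By the Hasse norm theorem and the reciprocity law, it suffices to show that $a$ is a local norm at all other places.

The map $w\colon y \mapsto u(\sigma y)$ is an $s$-semilinear automorphism of $V_\ell$, and $w^c = a\rho_\ell(\sigma^c)$. In terms of a basis we have $w(y) = \beta_\ell\, s(y)$ with $\beta_\ell \in F_\ell^\times$, so that
\begin{equation} \label{eq:local norm}
a \rho_\ell(\sigma^c) = N_{F/F_0}(\beta_\ell).
\end{equation}
In particular, $\rho_\ell(\sigma^c)$ is a unit of $\frako_{F_0} \otimes \ZZ_\ell$. For $\ell \neq p$ it is a norm, because $F/F_0$ is unramified above $\ell$. So $a$ is a norm at every finite place not above $p$.

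If $c$ is odd, then $F_0$ has no real places and we are done. Assume that $c$ is even, so that $F_0$ lies in the maximal real subfield $F^+$. We must show that $a$ is totally positive. By averaging over $\mu_p$, choose a polarization $\lambda$ of $B$ over $k$ whose Rosati involution induces complex conjugation on $F$. Its Weil pairing on $V_p$ has the form
\[
\langle y,y' \rangle = \Tr_{F_p/\QQ_p}(\xi y \overline{y'}), \qquad \overline\xi = -\xi.
\]
The valuation $v_\frakp(\xi)$ is odd, and we choose the basis of $V_p$ so that it equals $-1$. Then $s(\xi)/\xi \equiv s^{-1} \pmod \frakp$. After multiplying $u$ by an element of $\iota(F^\times)$, we may also assume that $\beta := \beta_p$ is a unit.

Both $u^*\lambda$ and ${}^\sigma\lambda$ are positive rational multiples of polarizations inducing complex conjugation on $F$. They therefore differ by a totally positive element $b \in F^+$. Writing $\chi$ for the $p$-adic cyclotomic character, we obtain
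\begin{equation} \label{eq:pairing}
\langle wy, wy' \rangle = \chi(\sigma) \langle by, y' \rangle.
\end{equation}
Apply this $c$ times. Since $\rho_p(\sigma^c)$ multiplies the pairing by $\chi(\sigma)^c$, we get $a^2 = N_{F/F_0}(b)$. Hence
\[
a = \epsilon\, N_{F^+/F_0}(b) \qquad \text{with } \epsilon = \pm 1.
\]
In coordinates, \eqref{eq:pairing} reads $\xi\beta\overline\beta = \chi(\sigma) s(\xi b)$. Thus $b$ is a unit at $\frakp$, and
\[
\beta^2 \equiv \omega(\sigma)s^{-1}b \pmod \frakp,
\]
where $\omega(\sigma)s^{-1} \in H$ by \eqref{eq:theta}. On the other hand, \eqref{eq:local norm} gives
\[
\epsilon\, b^{c/2}\rho_p(\sigma^c) \equiv \beta^c \pmod \frakp.
\]
Since $\rho_p(\sigma^c)$ has residue in $H$, these congruences show that $\epsilon \in H$. As $-1 \notin H$, we have $\epsilon=1$, and $a$ is totally positive.
\end{proof}

\begin{example} \label{E:fermat}
Let $p \equiv 1 \pmod 3$, and let $h$ be a positive integer of order $3$ modulo $p$. The Jacobian of $y^p = x(1-x)^h$ is defined over $\QQ$, has dimension $(p-1)/2$, and carries a Galois-stable action of $F$ whose type is fixed by $h$ (see \cite{kr}). By Theorem~\ref{T:descent}, $\QQ$ is admissible for this type. Hence $\Sigma(K,p) = \ZZ_{\geq 0}$ for every $K$.
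\end{example}

\section{Upper bounds}

In view of Lemmas~\ref{L:extremal} and~\ref{L:two}, the upper bounds in Theorem~\ref{T:main} reduce to the following statement.

\begin{theorem} \label{T:upper}
If an abelian variety $A$ of dimension $g$ over $K$ satisfies $v_p(\#G(A)) = r(g,p)$, then \eqref{eq:digits} has a solution.
\end{theorem}
\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of $\Gal(L\widetilde F/K)$, and let $\mathcal N$ be its normalizer. By Remark~\ref{R:admissible}, the image of $Q$ in $\Gal(K\widetilde F/K)$ is normal. The Frattini argument, applied to the preimage of this image, shows that $\mathcal N$ surjects onto $\Gal(K\widetilde F/K)$.

Let $P$ be the image of $Q$ in $G(A)$, and let $X$ be as in Lemma~\ref{L:extremal}. The group $\mathcal N$ normalizes $P$, so it acts on $X$. For $C \in X$, a generator of $C$ defines an embedding $F \to \calE(A_C)$. Its type $\Phi_C$ is imprimitive, because $A_C$ is not simple \cite[\S 8.2]{shimura-book}. Changing the generator, or moving $C$ by $\mathcal N$, only translates $\Phi_C$. The stabilizer $\mathcal N_C$ preserves $A_C$ and the image of $F$, so by Theorem~\ref{T:descent} its fixed field is $\Phi_C$-admissible.

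Recall the structure of a Sylow $p$-subgroup of $\Sym(X)$. It has $a_i$ orbits of size $p^i$, and it is the direct product of the groups it induces on its orbits. The group $W_i$ induced on an orbit of size $p^i>1$ is $W_{i-1} \wr \ZZ/p\ZZ$. Each nontrivial $Q$-orbit $O$ is thus divided into $p$ blocks, which $Q$ permutes through a character $\epsilon_O\colon Q \to \ZZ/p\ZZ$. These characters are linearly independent. The commutator subgroup of $W_i$ contains $(w,w^{-1},1,\dots,1)$ for every $w \in W_{i-1}$, and so it is transitive on each block. Consequently, for $C \in O$ with stabilizer $Q_C$,
\begin{equation} \label{eq:block}
Q_C\,[Q,Q] = \ker \epsilon_O.
\end{equation}

Now let $Y$ be an $\mathcal N$-orbit in $X$. It is a union of $Q$-orbits of a common size $p^i$; let $a_Y$ be their number. Take $C \in Y$ and put $\Gamma := \Gal(K\Omega_{\Phi_C}/K)$, which depends only on $Y$. Let $K'$ be the fixed field of the image of $\mathcal N_C$ in $\Gamma$. Then $(\Phi_C,K')$ is an admissible pair over $K$. Since $\mathcal N$ surjects onto $\Gamma$, the degree $\delta := [K':K]$ divides $[\mathcal N:\mathcal N_C] = a_Yp^i$.

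If $p \nmid \#\Gamma$, then $\delta \mid a_Y$, and so $a_Y \in \Sigma(K,p)$.

If $p \mid \#\Gamma$, call $Y$ \emph{exceptional}. In this case $Q \to \Gamma$ has nontrivial abelian image. It kills $Q_C$, because the image of $\mathcal N_C$ has order dividing $p-1$. Hence $i \geq 1$, and by \eqref{eq:block} the kernel of $Q \to \Gamma$ is $\ker \epsilon_O$, where $O$ is the $Q$-orbit of $C$. This holds for every $C \in Y$, so the independence of the $\epsilon_O$ forces $a_Y=1$. Moreover $v_p(\delta) = v_p(\#\Gamma) = 1$, so $\delta = p$. Thus $\Omega_{\Phi_C} \subseteq K^*$, and $\epsilon_Y$ factors through the image of $Q$ in $\Gal(K^*/K)$. By independence again, there are at most $\kappa(K,p)$ exceptional orbits.

We obtain a solution of \eqref{eq:digits} by taking $c_i$ to be the number of exceptional orbits of size $p^i$.
\end{proof}

\section{Lower bounds}

It remains to construct abelian varieties over the given field $K$. We take Weil restrictions along generic extensions and then twist them.

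\begin{lemma} \label{L:generic}
Let $K'_1,\dots,K'_m$ be extensions of $K$ of degrees $\delta_1,\dots,\delta_m$, contained in a finite Galois extension $\Lambda$ of $K$. Let $d_1,\dots,d_m$ be positive integers. Then there are extensions $K_j/K'_j$ of degree $d_j$ such that $G_\Lambda$ acts on $\bigsqcup_j \Hom_K(K_j,\Qbar)$ through the full group $\prod_j S_{d_j}^{\delta_j}$ of permutations which preserve each fiber over $\bigsqcup_j \Hom_K(K'_j,\Qbar)$.
\end{lemma}
\begin{proof}
Let $f_j$ be a monic polynomial of degree $d_j$ whose other coefficients are linear combinations of a $K$-basis of $K'_j$, with independent indeterminates as coordinates. The nonleading coefficients of all the conjugates ${}^\tau f_j$, for $\tau \in \Hom_K(K'_j,\Lambda)$, are algebraically independent over $\Lambda$. So the product of these conjugates has Galois group $\prod_j S_{d_j}^{\delta_j}$ over the rational function field over $\Lambda$. By Hilbert irreducibility in the form of \cite[Corollary~12.2.3]{fj}, we may specialize the indeterminates to elements of $K$ so that the Galois group over $\Lambda$ is the same. Let $K_j$ be generated over $K'_j$ by a root of the specialized $f_j$.
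\end{proof}

\begin{lemma} \label{L:twist}
Let $A_0$ be an abelian variety over $K$, and let $T \subset \calE(A_0)^\times$ be a finite abelian subgroup stable under $G_K$. Let $\overline T$ be the group of inner automorphisms of $\calE(A_0)$ induced by $T$, and let $G_T$ be the image of $G_K$ in $\Aut(T)$. Then for every $g \geq \dim A_0$, the integer $\#\overline T \cdot \#G_T$ divides $D(K,g)$.
\end{lemma}
\begin{proof}
Choose $m \geq 1$ such that $mx$ is an endomorphism for all $x \in T$. After replacing $A_0$ by its quotient by the finite Galois-stable subgroup $\bigcap_{x \in T} \ker(mx)$, we may assume that $T$ consists of automorphisms.

Over a number field, every finite split embedding problem with abelian kernel has a surjective solution (Ikeda's theorem, see \cite[\S 16.4]{fj}). So $G_K \to G(A_0)$ lifts to a surjection $G_K \to T \rtimes G(A_0)$, whose first component is a cocycle $f\colon G_K \to T$. Let $A$ be the twist of $A_0$ by $f$. An element $\sigma \in G_K$ acts on $\calE(A) = \calE(A_0)$ by $\alpha \mapsto f(\sigma)\,\sigma(\alpha) f(\sigma)^{-1}$, so $G(A) = \overline T \cdot G(A_0)$. This group surjects onto $G_T$, and the kernel contains $\overline T$. To reach dimension $g$, multiply $A$ by a power of an elliptic curve; the endomorphism field of the product contains that of $A$.
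\end{proof}

\begin{theorem} \label{T:lower}
Let $K$ be a number field and let $g \geq 1$.
\begin{enumerate}
\item[(a)] We have $v_p(D(K,g)) \geq r(g,p)-1$.
\item[(b)] If \eqref{eq:digits} has a solution, then $v_p(D(K,g)) \geq r(g,p)$.
\item[(c)] We have $v_2(D(K,g)) \geq r'(g,2)-1+v_2([K(\sqrt{-1}):K])$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $n := \lfloor 2g/(p-1) \rfloor$. In (a) and (b) we may assume that $n \geq 1$.

For (a), let $J$ be the Jacobian of $y^2 = x^p+1$, with its action of $\mu_p$. Let $K_1/K$ be an extension of degree $n$ whose Galois closure has group $S_n$. Apply Lemma~\ref{L:twist} with $A_0 = \Res^{K_1}_K J_{K_1}$ and $T = \mu_p^n$. Geometrically $A_0$ is $J^n$, so the elements of $T$ which are central in $\calE(A_0)$ are diagonal, and $p^{n-1}$ divides $\#\overline T$. Since $G_T$ surjects onto $S_n$, we get the exponent $n-1+v_p(n!)$.

For (b), we first choose $c := \sum_i c_i$ admissible pairs of degree $p$. For any such pair $(\Phi,K')$, Remark~\ref{R:admissible} shows that the Sylow $p$-subgroup of $\Gal(K\Omega_\Phi/K)$ has order $p$ and acts transitively on $\Hom_K(K',\Qbar)$. The Sylow $p$-subgroup of $\Gal(K^*/K)$ embeds into the product of these groups, so it is an $\FF_p$-vector space of dimension $\kappa(K,p) \geq c$. Choose $c$ pairs whose coordinate projections are linearly independent. Assign $c_i$ of them to the index $i$, and attach to these the integer $d = p^{i-1}$.

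Next, for each $i$, choose admissible pairs (repetitions allowed) whose degrees add up to $a_i-c_i$, and attach to these the integer $d = p^i$. List all the chosen pairs as $(\Phi_j,K'_j)$, with degrees $\delta_j$ and attached integers $d_j$. Then $\sum_j \delta_jd_j = n$. Take $K_j/K'_j$ as in Lemma~\ref{L:generic}, and let $W$ be the permutation group induced by $G_K$ on $\bigsqcup_j \Hom_K(K_j,\Qbar)$. Its action on $\bigsqcup_j \Hom_K(K'_j,\Qbar)$ has kernel $\prod_j S_{d_j}^{\delta_j}$, and has image of order divisible by $p^c$. Therefore
\[
v_p(\#W) \geq \sum_{i \geq 0} (a_i-c_i)\, v_p(p^i!) + \sum_{i \geq 1} c_i \big(p\, v_p(p^{i-1}!) + 1\big) = \sum_{i \geq 0} a_i\, v_p(p^i!) = v_p(n!).
\]
Each $K_j$ is $\Phi_j$-admissible, so Theorem~\ref{T:descent} provides an abelian variety $B_j$ over $K_j$ with a Galois-stable action of $F$ of type $\Phi_j$. Put $A_0 := \prod_j \Res^{K_j}_K B_j$, which has dimension $n(p-1)/2 \leq g$. Geometrically it is a product of $n$ conjugates of the $B_j$; let $T = \mu_p^n$ act factor by factor. The center of $\calE(B_j)$ is $M_{\Phi_j}$, which contains no nontrivial $p$-th root of unity. Hence $\#\overline T = p^n$. Since $G_T$ surjects onto $W$, Lemma~\ref{L:twist} gives the exponent $n+v_p(n!) = r(g,p)$.

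For (c), let $E$ be the curve $y^2 = x^3-x$, with its action of $\mu_4$. By Lemma~\ref{L:generic}, choose $K_1/K$ of degree $g$ such that $G_{K(\sqrt{-1})}$ permutes its embeddings through $S_g$. Apply Lemma~\ref{L:twist} with $A_0 = \Res^{K_1}_K E_{K_1}$ and $T = \mu_4^g$. Here $\#\overline T = 4^{g-1}$ and $G_T \cong S_g \times \Gal(K(\sqrt{-1})/K)$, which gives the claim.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\begin{remark} \label{R:small}
Suppose that $g \leq 2$ and $\sqrt{-1} \in K$. By Lemma~\ref{L:two} and Theorem~\ref{T:lower}(c), the exponent of $2$ in $D(K,g)$ is $r'(g,2)$ or $r'(g,2)-1$. For $g=1$, the larger value occurs exactly when $K$ contains the $j$-invariant of a CM elliptic curve but not its CM field.

For $g=2$, the larger value occurs whenever $K \not\supseteq \QQ(\mu_8)$. In that case $M := \QQ(\sqrt{-2})$ is not contained in $K$. Let $E/K$ be an elliptic curve with CM by $M$, and let $E'$ be its twist by a quadratic extension of $K$ other than $KM$. In $\calE(E \times E') \cong \Mat_2(M)$, the center and the matrix $\left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$ generate a copy of $\QQ(\mu_8)$, on which $G_K$ acts through its full automorphism group. Lemma~\ref{L:twist} with $T = \mu_8$ then shows that $16$ divides $D(K,2)$.
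\end{remark}

\begin{thebibliography}{99}

\bibitem{artin-tate}
E. Artin and J. Tate, \emph{Class Field Theory}, AMS Chelsea, 2009.

\bibitem{cco}
C.-L. Chai, B. Conrad, and F. Oort, \emph{Complex Multiplication and Lifting Problems}, Math. Surveys Monogr. 195, Amer. Math. Soc., 2014.

\bibitem{fg}
F. Fit\'e and X. Guitart, Fields of definition of elliptic $k$-curves and the realizability of all genus 2 Sato--Tate groups over a number field, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018); corrected version, arXiv:1511.02322.

\bibitem{fj}
M. Fried and M. Jarden, \emph{Field Arithmetic}, third edition, Springer, 2008.

\bibitem{goodman1}
P. Goodman, Restrictions on endomorphism rings of Jacobians and their minimal fields of definition, arXiv:1901.05730.

\bibitem{goodman2}
P. Goodman, Endomorphism algebras of abelian varieties with large cyclic 2-torsion field over a given field, arXiv:2111.01565.

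\bibitem{gross}
B. Gross, \emph{Arithmetic on Elliptic Curves with Complex Multiplication}, Lecture Notes in Math. 776, Springer, 1980.

\bibitem{gk}
R. Guralnick and K. S. Kedlaya, Endomorphism fields of abelian varieties, \emph{Res. Number Theory} \textbf{3} (2017), Paper No. 22.

\bibitem{kr}
N. Koblitz and D. Rohrlich, Simple factors in the Jacobian of a Fermat curve, \emph{Canad. J. Math.} \textbf{30} (1978), 1183--1205.

\bibitem{philip}
S. Philip, Vari\'et\'es ab\'eliennes CM et grosse monodromie finie sauvage, arXiv:2103.04197.

\bibitem{remond}
G. R\'emond, Degr\'e de d\'efinition des endomorphismes d'une vari\'et\'e ab\'elienne, \emph{J. Eur. Math. Soc.} \textbf{22} (2020), 3059--3099.

\bibitem{ribet}
K. Ribet, Abelian varieties over $\QQ$ and modular forms, in \emph{Modular Curves and Abelian Varieties}, Progr. Math. 224, Birkh\"auser, 2004, 241--261.

\bibitem{serre}
J.-P. Serre, Bounds for the orders of the finite subgroups of $G(k)$, in \emph{Group Representation Theory}, EPFL Press, 2007, 405--450.

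\bibitem{shimura-zeta}
G. Shimura, On the zeta-function of an abelian variety with complex multiplication, \emph{Ann. of Math.} \textbf{94} (1971), 504--533.

\bibitem{shimura-models}
G. Shimura, Models of an abelian variety with complex multiplication over small fields, \emph{J. Number Theory} \textbf{15} (1982), 25--35.

\bibitem{shimura-book}
G. Shimura, \emph{Abelian Varieties with Complex Multiplication and Modular Functions}, Princeton Univ. Press, 1998.

\bibitem{silverberg}
A. Silverberg, Fields of definition for homomorphisms of abelian varieties, \emph{J. Pure Appl. Algebra} \textbf{77} (1992), 253--262.

\bibitem{washington}
L. Washington, \emph{Introduction to Cyclotomic Fields}, second edition, Springer, 1997.

\end{thebibliography}

\end{document}
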